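\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Ac}{\mathfrak A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathsf m}
\newcommand{\fk}{\mathsf k}
\newcommand{\fb}{\mathsf b}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
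\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A global attractor for viscous flow driven through a channel with a moving undamped elastic wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear 2D Navier--Stokes equations in a periodic channel bounded by a rigid bottom and a moving elastic beam. A constant streamwise force of arbitrary size drives the flow, and the beam has no mechanical damping. We prove that the channel does not collapse, even in infinite time: the width of the channel eventually stays above a positive constant which is the same for all solutions. Our main result is that this free boundary system has a compact global attractor of finite fractal dimension. Neither the data nor the Reynolds number are assumed small. When the force exceeds an explicit threshold, the dimension of the attractor grows at least linearly with the length of the channel.
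\end{abstract}

\section{Introduction}
This paper deals with the long-time behavior of a viscous incompressible fluid which is pushed along a channel with one elastic wall. The fluid fills the region actually bounded by the deformed wall, the convective term is retained, and viscosity is the only source of dissipation. The system is an idealized model of flow in a collapsible vessel, and of a film running down an incline under an elastic sheet.

Chueshov \cite{Ch} showed that viscosity alone can make the dynamics of a fluid--plate system finite-dimensional. He constructed a global attractor for the 3D Stokes equations coupled with in-plane motions of a plate. Chueshov and Ryzhkova treated transversal motions \cite{CR1}, and also equations linearized about a Poiseuille type flow, under conditions on that flow \cite{CR2}. In these works the fluid equations are linear and the fluid domain is frozen. It is natural to ask whether the conclusion survives without these two simplifications. For a moving \emph{rigid} obstacle attractors are studied in \cite{GPP}. We know of no such result for a moving elastic boundary.

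For a moving elastic boundary, weak solutions were constructed in \cite{CDEG,CGH}, and exponential decay of small solutions with a damped plate is studied in \cite{BKLM}. For large data in two dimensions, Grandmont and Hillairet \cite{GH} proved that a damped beam does not touch the bottom in finite time and that strong solutions are global. Without damping, Schwarzacher and Su \cite{SS} obtained strong solutions up to a possible contact, and Liu \cite{Liu} recently excluded contact. Liu's theorem concerns the unforced system, and its lower bound for the gap decays exponentially in time. An attractor requires bounds which hold for all time and forget the initial data, although energy is supplied continually.

\smallskip
We now formulate the model. Let $\T=\R/L\mathbb Z$, and for a positive function $h$ on $\T$ put
\[
\cO_h=\{(x,y):\ x\in\T,\ 0<y<h(x)\}.
\]
The velocity $u=(u_1,u_2)$, the pressure $p$ and the height $h(x,t)$ of the wall satisfy
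\begin{gather}
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=(G,0),\qquad \di u=0\quad\text{in }\cO_{h(t)},\label{ns}\\
u(x,0,t)=0,\qquad u(x,h(x,t),t)=(0,h_t(x,t)),\label{bc}\\
\rho h_{tt}+\alpha h_{xxxx}-\beta h_{xx}+\gamma(h-1)=(h_xT_{21}-T_{22})\big|_{y=h}.\label{beam}
\end{gather}
Here $T_{ij}=\nu(\partial_iu_j+\partial_ju_i)-p\delta_{ij}$ is the stress tensor. The \emph{parameters} of the problem are arbitrary constants
\[
\nu,\rho,\alpha,L>0,\qquad \beta,\gamma\ge0,\qquad G\in\R .
\]
The force $G$ may be the component of gravity along the channel, or a mean pressure gradient which the exterior pressure shares. The mean value of $h$ is conserved, and we normalize it to be $1$. For $G=\gamma=0$ this is the system of \cite{SS,Liu}. Unlike in \cite{Ch}, the fluid is two-dimensional and the wall moves transversally.

Our main result is Theorem~\ref{th:main}. It shows that every solution eventually satisfies $h\ge h_*$, where $h_*>0$ depends only on the parameters, and that there is a compact global attractor of finite fractal dimension. The attraction is uniform over data with bounded energy and with $\min h$ bounded below. Unlike the systems in \cite{Ch,CR1,CR2}, ours has flow-induced instabilities: if $G^2>40\nu^2\gamma$, the dimension of the attractor is at least $cL$ for large $L$.

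The main difficulty is dissipativity. Following \cite{GH}, we measure the distance from collapse by $\Sigma=\int_\T h^{-1}dx$, the entropy of thin film theory \cite{BF}. Bending decreases $\Sigma$, while inertia produces it at a rate controlled by the viscous dissipation. In a driven flow the dissipation is not integrable in time, so this balance does not bound $\Sigma$. We use two observations.
\begin{itemize}
\item \emph{A nearly closed channel cuts off its own supply of energy.} A localized entropy balance shows that a very thin neck stays in place for a long time. Almost no fluid passes through it, so the work of the force is bounded independently of the length of this time. Bending then decreases $\Sigma$.
\item \emph{At high energy bending beats inertia.} At the energy level $E$, on a time interval of length of order $E$, inertia produces at most $CE^{7/3}$ of entropy and bending removes at least $cE^{12/5}$.
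\end{itemize}
The idea of regularizing the multiplier of \cite{GH} on a scale depending on $h$ is due to Liu \cite{Liu}. His second order regularization leads to a Gronwall inequality for $\Sigma$. We use a fourth order one, for which the errors in the balance of $\Sigma$ do not involve the gap at all. To prove finite dimensionality we combine time differentiation, as in \cite{SS}, with the multiplier of \cite{Ch} and the quasi-stability method \cite{CL}.

Section~\ref{sec:pre} contains inequalities in a thin gap, the regularized multiplier, and the reduction to a fixed strip. In Section~\ref{sec:wp} we derive the entropy balance and the estimates for differences, and obtain global solutions. Section~\ref{sec:main} states and proves the main theorem.

\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_s$ for the norm of $H^s(\T)$. Unless stated otherwise, constants $c,C$ and the constants implied by $\ls$ depend only on the parameters. Functions of $x$ alone are integrated over $\T$, and functions of $(x,y)$ over $\cO_h$. We put
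\[
a(\eta,\xi)=\int(\alpha\eta_{xx}\xi_{xx}+\beta\eta_x\xi_x+\gamma\eta\xi).
\]
For positive $h\in H^2(\T)$ let $\cV_h$ be the space of solenoidal fields $w\in H^1(\cO_h)^2$ such that $w(x,0)=0$ and $w(x,h(x))=(0,\xi(x))$ with $\xi\in H^2(\T)$. We write $\xi=\tr w$. This function has mean zero.

A \emph{state} is a pair $U=(u,h)$, where $h\in H^2(\T)$ is positive with mean $1$ and $u\in\cV_h$. In view of \eqref{bc}, we write $h_t$ for $\tr u$. With a state we associate
\begin{gather*}
E=\tfrac12\left(\|u\|^2+\rho\|h_t\|^2+a(h-1,h-1)\right),\qquad D=\|\nabla u\|^2,\\
\Sigma=\int\frac1h\ge L,\qquad q(x)=\int_0^{h(x)}u_1\,dy,\qquad \mu=\frac h{1+h}.
\end{gather*}
Incompressibility gives $h_t=-q_x$.

\subsection{Inequalities in a thin gap}
The following bounds are elementary; several of them appear in \cite{GH,Liu}. We need their explicit dependence on the energy.

\begin{proposition}\label{pr:gap}
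Let $E\le N^3$, where $N\ge1$. Then
\begin{gather}
|h_x|\ls Nh^{1/3},\quad h\ls N^{3/5},\quad \int\frac{h_x^4}{h^2}\ls N^3,\quad \min h\gtrsim(N\Sigma)^{-3},\label{geo}\\
\int\frac{q^2}{\mu^3}+\int\frac{h_t^2}h+\int\frac{|u|^2}{h^2}+\|u_1\|^2\ls D,\label{dis}\\
\|u_1u_2\|\ls\min\{N^{3/2}D^{1/2},\,N^{3/4}D^{3/4}\}.\label{prod}
\end{gather}
\end{proposition}

\begin{proof}
For all real $s$ we have $0\le h(x+s)\le h(x)+sh_x(x)+C(N|s|)^{3/2}$. The choice $s=\pm h(x)^{2/3}/N$ gives the first bound. Hence $h$ is comparable with $h(x)$ on an interval of length $\min\{L,ch(x)^{2/3}/N\}$ around $x$. At a maximum point this gives the second bound, since $\int h=L$. At a minimum point it gives the fourth. The third follows from $\int h_x^4h^{-2}=3\int h_x^2h_{xx}h^{-1}$.

Integration from the bottom bounds $\int q^2h^{-3}$, $\int h_t^2h^{-1}$ and $\int|u|^2h^{-2}$ by $D$. Extend $u_1$ by zero above the wall; the extension is in $H^1$. Its $L^2$ norm on $\{y<1\}$ is at most $D^{1/2}$. For $y>1$ the function $u_1(\cdot,y)$ vanishes somewhere, so $\sup_x|u_1|\le\int_\T|\partial_xu_1|\,dx$. Since $|\cO_h|=L$, we obtain $\|u_1\|^2+\|q\|^2\ls D$. This proves \eqref{dis}. Finally,
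\[
\|u_1u_2\|^2\le\int_0^\infty\sup_xu_1^2\,dy\int_\T\sup_yu_2^2\,dx\ls\|u_1\|\,\|u_2\|\,D,
\]
and \eqref{prod} follows.
\end{proof}

\subsection{The regularized slope}
Let $E\le N^3$ with $N\ge1$. For small $\eps>0$ we introduce the length
\[
\ell(x)=\eps N^{-1}\mu(x)^{3/4}.
\]
We split $h_x=g+\om$, where $g\in H^2(\T)$ minimizes the quadratic functional
\[
P=\|g_{xx}\|^2+\|\ell^{-2}\om\|^2+N^2\|\om_x\|^2 .
\]
From now on $P$ denotes the minimal value. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\om=\ell^4j_x,\qquad\text{where } j=g_{xxx}+N^2\om_x .
\end{equation}
In particular $g\in H^3(\T)$. We also put
\[
Y=N^2D^{1/2},\qquad Z=(1+P)^{1/2}.
\]

\begin{proposition}\label{pr:slope}
One can fix $\eps,p_0>0$, depending only on the parameters, so that the following holds for every $\varphi\in C^\infty(\T)$.
\begin{itemize}
\item[\bf(1)] We have $\|g\|_2\ls P^{1/2}$, $\|g\|_1\ls N^{3/2}$, $\int g^2/h\ls N^{3/2}$ and, pointwise,
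\[
h|g_x|\ls N^3,\qquad g^2+h_x^2\ls hP^{1/2}.
\]
\item[\bf(2)] If $\min h\le1/2$, then $P\ge p_0$. If $E\ge N^3/4$ and $N$ is large enough, then $P+N^4D\gtrsim N^{21/5}$.
\item[\bf(3)] We have $|a(h,(\varphi g)_x)|\le C_\varphi P$ and
\[
a(h,g_x)+G\int g\le-\tfrac34\alpha P+\tfrac18\alpha p_0 .
\]
\item[\bf(4)] Let the state depend on time, with $h\in W^{1,\infty}(H^2)$, $\partial_th=\tr u$ and $N$ fixed. Then, for almost all $t$,
\[
\|g_t\|\ls Y+Z,\qquad \Big|\int h_t(\varphi g_t)_x\Big|\le C_\varphi(Y^2+YZ).
\]
\end{itemize}
\end{proposition}

\begin{proof}
In this proof only the constants written $C_\eps$ depend on $\eps$. By \eqref{geo} and $\mu^{3/4}\le h^{2/3}$,
\begin{equation}\label{ell}
N\ell\le\eps,\qquad |\ell_x|\le\ell|h_x|/h\ls\eps,\qquad (N\ell)^{3/2}\le\eps h .
\end{equation}
Divide $\T$ into intervals $I$ with $1\le\int_I\ell^{-1}\le2$. On each of them $\ell$ is comparable with $|I|$. Put $\tn{r}^2=\|r\|^2+\|\ell^2r_{xx}\|^2$. Interpolation on each $I$ gives
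\begin{equation}\label{int}
\|\ell r_x\|+\|\ell^{1/2}r\|_{L^\infty}\ls\tn r .
\end{equation}
Since $|(\ell^4)_{xx}|\ls\ell^4(|h_{xx}|/h+h_x^2/h^2)$, it follows from \eqref{ell} and \eqref{int} that
\begin{equation}\label{comm}
\|\ell^{-2}(\ell^4r)_{xx}-\ell^2r_{xx}\|\ls\eps\tn r .
\end{equation}

{\bf 1.} Both $\om\ell^{-4}$ and $h_x\ell^{-4}$ are derivatives of periodic functions. So $\int g\ell^{-4}=0$, and $g$ has a zero. Thus $\|g\|_1\ls\|g_x\|$ and $\|g\|_2\ls P^{1/2}$. Multiplying $h_x=g+\ell^4j_x$ by $-g_{xx}$, we find
\[
\int h_{xx}g_x=\|g_x\|^2+\int(\ell^2g_{xxx}+N^2\ell^2\om_x)(\ell^2g_{xxx}+4\ell_x\ell g_{xx}).
\]
Use \eqref{ell}, \eqref{int} with $r=g_x$, and $\om_x=h_{xx}-g_x$. For small $\eps$ we obtain
\[
\tn{g_x}+\|\om_x\|+\|\ell^2j\|\ls N^{3/2}.
\]
Next, $\|\om/\ell\|^2=\int\ell^2\om j_x=-\int(\om_x+2\ell_x\om/\ell)\ell^2j$, whence $\|\om/\ell\|\ls N^{3/2}$. Since $\ell^2\le N^{-2}h$, this and \eqref{geo} give $\int g^2/h\ls N^{3/2}$. By \eqref{int},
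\[
h|g_x|\le C_\eps N^2h\mu^{-3/8}\le C_\eps N^3 .
\]

On each $I$ we have $\om^2\ls\|\om\|_{L^2(I)}(\|\om/\ell\|+\|\om_x\|)$. Therefore
\begin{equation}\label{om}
\om^2\ls\ell^2P^{1/2}N^{3/2}\le N^{-1/2}\mu^{3/2}P^{1/2}.
\end{equation}
So there is $M=CP^{1/2}$ with $\om^2\le Mh$ and $|g_x|\le M$. Suppose that $g(x_0)=-m<0$ and $m^2>16Mh(x_0)$. On $[x_0,x_0+m/(2M)]$ we have $g\le-m/2$, and hence $h_x\le-m/4$ as long as $h\le h(x_0)$. Thus $h_x\le-m/4$ on the whole interval. Positivity of $h$ gives $m^2\le8Mh(x_0)$, a contradiction. If $g(x_0)>0$, we move to the left instead. Hence $g^2\le16Mh$, and (1) is proved.

{\bf 2.} We have $\|h-1\|_{L^\infty}\ls\|g\|+\|\om\|\ls P^{1/2}$. This defines $p_0$, independently of $\eps$ and $N$.

Let $E\ge N^3/4$. By Proposition~\ref{pr:gap} the kinetic energy is $\ls N^{6/5}D$. If it exceeds $N^3/8$, then $N^4D\gtrsim N^{29/5}$. Otherwise $\|h_{xx}\|^2\gtrsim N^3$. The Fourier coefficients of $h$ are bounded by its mean. Splitting at a frequency $\Lambda\ge1$, we get
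\[
N^3\ls\|h_{xx}\|^2\ls\Lambda^5+(\Lambda^{-2}+N^{-2})P .
\]
We take $\Lambda=cN^{3/5}$ with small $c$ and obtain $P\gtrsim N^{21/5}$.

{\bf 3.} By \eqref{EL},
\[
\int h_{xx}g_{xxx}=-\|g_{xx}\|^2+\int\om_x(j-N^2\om_x)=-P .
\]
Consequently
\[
a(h,g_x)+G\int g=-\alpha P-\beta\|g_x\|^2-\gamma\|g\|^2+\int\om\,(\beta g_{xx}-\gamma g-G).
\]
Since $\|\om\|\le\eps^2N^{-2}P^{1/2}$, the second inequality in (3) holds for small $\eps$.

To estimate $a(h,(\varphi g)_x)$, substitute $h_x=g+\om$ and integrate $g_x(\varphi g)_{xxx}$ by parts once. Every term is then bounded by $C_\varphi(\|g\|_2+\|\om\|_1)^2$, except for a multiple of
\[
\int\varphi\om_xg_{xxx}=-\int\varphi\,\ell^{-4}\om^2-N^2\int(\varphi\om)_x\om_x+\int(\varphi'\om)_xg_{xx}.
\]
This is also bounded by $C_\varphi P$.

{\bf 4.} The function $g$ solves a coercive linear problem whose coefficients and data are Lipschitz in $t$. So it is Lipschitz in $t$ with values in $H^2$, and by \eqref{EL} in $H^3$. Differentiate $h_x=g+\ell^4j_x$ in time and use $h_t=-q_x$. For $r=g_t-N^2q$ the fourth derivatives of $q$ cancel, and we get
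\[
r+\ell^4(r_{xxxx}-N^2r_{xx})=-q_{xx}-N^2q+N^4\ell^4q_{xx}-4\ell^{-1}\ell_t\,\om .
\]
Test this equation with $r$. By \eqref{ell} and \eqref{comm}, the left side gives at least $\frac12\tn r^2$ for small $\eps$. On the right we move the derivatives off $q$ and use \eqref{comm} and $|\ell_t|/\ell\le|h_t|/h$. This yields
\[
\tn r\ls\|q\ell^{-2}\|+\|h_t\om/h\| .
\]
By \eqref{dis}, $\|q\ell^{-2}\|\le C_\eps Y$. By \eqref{om} and \eqref{dis},
\[
\|h_t\om/h\|^2\ls N^{-1/2}P^{1/2}\|h_t\|\,\|h^{-1/2}h_t\|\ls YZ .
\]
We now fix $\eps$. Then $\tn r+\|g_t\|\ls Y+Z$. Finally,
\[
\int h_t(\varphi g_t)_x=-N^2\int q_x(\varphi q)_x+\int q\,(\varphi r)_{xx}.
\]
The first term is bounded by $C_\varphi N^{13/5}D\le C_\varphi Y^2$. The second is bounded by $C_\varphi\|q\ell^{-2}\|\tn r$.
\end{proof}

\subsection{Representation of the problem on a fixed strip}\label{ss:strip}
For $u,w\in\cV_h$ the components $u_1,w_1$ vanish on $\partial\cO_h$. So the Jacobians of $(u_1,w_2)$ and $(w_1,u_2)$ have zero integrals, and $\int(\nabla u)^\top:\nabla w=0$. The variational form of \eqref{ns}--\eqref{beam} is therefore
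\begin{equation}\label{var}
\int(u_t+(u\cdot\nabla)u)\cdot w+\nu\int\nabla u:\nabla w+\rho\int h_{tt}\tr w+a(h,\tr w)=G\int w_1
\end{equation}
for all $w\in\cV_{h(t)}$.

Fix a large $R$. Let $\cK_R$ be the convex set of heights with mean $1$ such that $\|h\|_2\le R$ and $h\ge1/R$. Whenever we work in $\cK_R$, constants may depend on $R$. Let $\theta$ be a smooth function on $[0,\infty)$ which equals $1$ near $0$ and vanishes on $[1/2,\infty)$. On the strip $\cO_1$ define
\[
\zeta[h](x,z)=z\,\theta\big(\kappa(1-z)|\partial_x|\big)h(x).
\]
Then $|\zeta_z-h|\ls\kappa\|h\|_2$, and we fix $\kappa>0$ so that $\zeta_z\ge1/(2R)$ on $\cK_R$. The linear map $\zeta$ is bounded from $H^s(\T)$ to $H^{s+1/2}(\cO_1)$ for $s\ge0$. In particular,
\begin{equation}\label{zeta}
\|\nabla\zeta[\eta]\|_{L^\infty}+\|\nabla^2\zeta[\eta]\|_{L^4}\ls\|\eta\|_2,\qquad \|\nabla\zeta[\eta]\|\ls\|\eta\|_{1/2}.
\end{equation}
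The map $(x,z)\mapsto(x,\zeta)$ takes $\cO_1$ onto $\cO_h$. The Piola transform
\[
u(x,\zeta(x,z))=Bv(x,z),\qquad B=\frac1{\zeta_z}\begin{pmatrix}1&0\\ \zeta_x&\zeta_z\end{pmatrix},
\]
identifies $u\in\cV_h$ with $v\in\cV:=\cV_1$. It preserves $\tr$ and the integral of the first component. By \eqref{zeta}, the norms $\|\nabla u\|$ and $\|\nabla v\|$ are equivalent.

We equip $\cV$ with the norm $\|\nabla v\|+\|\tr v\|_2$, and put
\[
|v|_H^2=\|v\|^2+\|\tr v\|^2,\qquad [v]=|v|_H^{1/2}\|\nabla v\|^{1/2}.
\]
Let $H$ be the completion of $\cV$ in $|\cdot|_H$. Equation \eqref{var} becomes
\begin{equation}\label{strip}
\begin{gathered}
\fm(h;v_t,w)+\fk(h;v,w)+\fb(h;v,v,w)+a(h,\tr w)=G\int_{\cO_1}w_1,\\
h_t=\tr v,
\end{gathered}
\end{equation}
for all $w\in\cV$. Here, with $\nabla^\zeta=(\partial_x-\zeta_x\zeta_z^{-1}\partial_z,\ \zeta_z^{-1}\partial_z)$,
\begin{align*}
\fm(h;v,w)&=\int_{\cO_1}\zeta_z\,Bv\cdot Bw+\rho\int\tr v\,\tr w,\\
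\fk(h;v,w)&=\nu\int_{\cO_1}\zeta_z\,\nabla^\zeta(Bv):\nabla^\zeta(Bw),\\
\fb(h;v,\tilde v,w)&=\int_{\cO_1}\zeta_z\Big\{\dot B\tilde v+\big((Bv-(0,\zeta[\tr v]))\cdot\nabla^\zeta\big)(B\tilde v)\Big\}\cdot Bw,
\end{align*}
and $\dot B$ is the derivative of $B$ with respect to $h$ in the direction $\tr v$.

The forms $\fm$ and $\fk$ are symmetric, bounded and coercive for the norms $|v|_H$ and $\|\nabla v\|$, respectively. Ladyzhenskaya's inequality bounds the $L^4$ norms of $v$ and $\zeta[\tr v]$ by $C[v]$. Hence
\begin{equation}\label{b}
|\fb(h;v,\tilde v,w)|\ls\big(\|\nabla v\|[\tilde v]+[v]\|\nabla\tilde v\|\big)[w].
\end{equation}
The coefficients are smooth in $\nabla\zeta$ and polynomial in $\nabla^2\zeta$. By \eqref{zeta}, the three forms depend smoothly on $h\in H^2$ in the norms just indicated. In particular, their differences at $h,h^*\in\cK_R$ satisfy the same upper bounds with the extra factor $\|h-h^*\|_2$.

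Finally, for $\xi$ with mean zero we define the lifting
\[
\cN\xi=(-\partial_z,\partial_x)\,\theta\big((1-z)(1+|\partial_x|)\big)\partial_x^{-1}\xi .
\]
It is solenoidal, vanishes at $z=0$, equals $(0,\xi)$ at $z=1$, and satisfies
\begin{equation}\label{lift}
|\cN\xi|_H\ls\|\xi\|,\qquad\|\nabla\cN\xi\|\ls\|\xi\|_{1/2}.
\end{equation}

\section{Well-posedness}\label{sec:wp}
\begin{definition}
A family of states $U(t)=(u(t),h(t))$ is a \emph{strong solution} on a time interval if, on every compact subinterval,
\begin{itemize}
\item $h\in W^{1,\infty}(H^2)\cap W^{2,\infty}(L^2)$ and $\partial_th=\tr u$;
\item the norms $\|u\|_{H^1(\cO_{h(t)})}$ and $\|u_t\|_{L^2(\cO_{h(t)})}$ are essentially bounded;
\item for almost every $t$, identity \eqref{var} holds for all $w\in\cV_{h(t)}$.
\end{itemize}
\end{definition}
In any chart of Section~\ref{ss:strip} the second condition means that $v\in L^\infty(H^1)\cap W^{1,\infty}(L^2)$. We always take the representative which is continuous in $L^2$.

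Let $\cD$ be the set of states for which the functional
\[
w\mapsto\int(u\cdot\nabla)u\cdot w+\nu\int\nabla u:\nabla w+a(h,\tr w)
\]
is bounded on $\cV_h$ in the norm $\|w\|+\|\tr w\|$. Integration by parts shows that $\cD$ contains every state with $u\in H^2$ and $h\in H^4$.

\begin{theorem}\label{th:wp}
For every $U_0\in\cD$ there is a unique strong solution $U(t)=S_tU_0$ on $[0,\infty)$ with $U(0)=U_0$. It remains in $\cD$ and satisfies
\begin{equation}\label{energy}
\frac{dE}{dt}+\nu D=G\int q,\qquad \frac{dE}{dt}+\frac\nu2D\le C_0 .
\end{equation}
\end{theorem}

For $G=\gamma=0$ global strong solvability is known \cite{SS,Liu}. We include a proof because it follows quickly from estimates which we need for the attractor. The identity in \eqref{energy} holds for any strong solution, by taking $w=u$ in \eqref{var}. The inequality follows from it by \eqref{dis}.

\subsection{Entropy balance}
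For $\varphi\in C^\infty(\T)$ put $\Sigma_\varphi=\int\varphi/h$.

\begin{proposition}\label{pr:ent}
Let a strong solution satisfy $E\le N^3$ on $[s,t]$, where $N\ge1$, and let $P$ be defined with this $N$. Then
\begin{gather}
6\nu\big(\Sigma(t)-\Sigma(s)\big)+\frac\alpha2\int_s^t\Big(P-\frac{p_0}2\Big)\le CN^4\Big(1+\int_s^tD\Big),\label{ent}\\
|\Sigma_\varphi(t)-\Sigma_\varphi(s)|\le C_\varphi N^4\Big(1+\int_s^t\big(1+D+P+D^{1/2}\Sigma^{1/2}\big)\Big).\label{ent-loc}
\end{gather}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\varphi$. We use Propositions~\ref{pr:gap} and~\ref{pr:slope} throughout; note that $|h_x|\ls N^{6/5}$. Put
\[
f=\varphi g,\qquad \psi=f\,\chi(y/h),\qquad \chi(z)=3z^2-2z^3,\qquad w=(\psi_y,-\psi_x).
\]
Then $w\in\cV_h$ and $\tr w=-f_x$. Let $X=\int u\cdot w-\rho\int h_tf_x$. Since
\[
\|w\|^2\ls\int\Big(\frac{f^2(1+h_x^2)}h+hf_x^2\Big)\ls N^4,
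\]
we have $|X|\ls N^4$. By \eqref{var} and the transport formula,
\begin{equation}\label{X}
\begin{split}
X'={}&a(h,f_x)+G\int f-\nu\int\nabla u:\nabla w\\
&+\int u\cdot(u\cdot\nabla)w+\int u\cdot w_t-\rho\int h_tf_{xt}.
\end{split}
\end{equation}
We call a term \emph{admissible} if its absolute value is $\ls Y^2+YZ$. The last term of \eqref{X} is admissible by Proposition~\ref{pr:slope}(4). We also have
\begin{equation}\label{psixx}
\|\psi_{xx}\|^2\ls\int\Big(hf_{xx}^2+\frac{f_x^2h_x^2}h+\frac{f^2h_{xx}^2}h+\frac{f^2h_x^4}{h^3}\Big)\ls N^{3/5}Z^2+N^3Z .
\end{equation}

\emph{The viscous term.} Since $u_1$ vanishes on $\partial\cO_h$, we have $\int\partial_xu_1\,\psi_{xy}=\int\partial_yu_1\,\psi_{xx}$. Also $\psi_{yyy}=-12f/h^3$. Hence
\[
\int\nabla u:\nabla w=12\int\frac{fq}{h^3}+\int(2\partial_yu_1-\partial_xu_2)\psi_{xx}.
\]
The last integral is admissible by \eqref{psixx}. In the first we write $f=\varphi h_x-\varphi\om$. Since $\ell^2\le h^{3/2}$, we have $|\int\varphi\om qh^{-3}|\ls P^{1/2}D^{1/2}$, which is admissible. From $h_t=-q_x$ we get
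\[
12\int\frac{\varphi h_xq}{h^3}=6\Sigma_\varphi'+6\int\frac{\varphi'q}{h^2}.
\]

\emph{The convective term.} It equals
\[
\int\big((u_1^2-u_2^2)\psi_{xy}+u_1u_2\psi_{yy}\big)-\int u_1u_2\psi_{xx}.
\]
We have $h^2(|\psi_{xy}|+|\psi_{yy}|)\ls h|f_x|+|f|(1+|h_x|)\ls N^3$. So the first integral is $\ls N^3D$. By \eqref{prod} and \eqref{psixx}, the second is
\[
\ls N^{9/5}D^{1/2}Z+N^{9/4}D^{3/4}Z^{1/2}\le YZ+Y^{3/2}Z^{1/2}.
\]
Both are admissible.

\emph{The term with $w_t$.} Integration by parts gives
\[
\int u\cdot w_t=\int(\partial_xu_2-\partial_yu_1)\psi_t+\int f_th_th_x .
\]
Here $|\psi_t|\ls|f_t|+|f||h_t|/h$, so $\|\psi_t\|\ls N^{3/10}\|g_t\|+N^{3/2}D^{1/2}$. Also $\|h_th_x\|\ls N^{3/2}D^{1/2}$. Since $\|g_t\|\ls Y+Z$, this term is admissible.

We have shown that
\[
(6\nu\Sigma_\varphi+X)'=a(h,f_x)+G\int f-6\nu\int\frac{\varphi'q}{h^2}+O(Y^2+YZ).
\]
For $\varphi=1$, Proposition~\ref{pr:slope}(3) and Young's inequality bound the right side by $-\frac\alpha2P+\frac\alpha4p_0+CN^4D$. This gives \eqref{ent}. For general $\varphi$ we use the same proposition and $|\int\varphi'qh^{-2}|\ls D^{1/2}\Sigma^{1/2}$. This gives \eqref{ent-loc}.
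\end{proof}

\subsection{Differences of solutions}
Consider two strong solutions $(v,h)$ and $(v^*,h^*)$ with heights in $\cK_R$ and energies at most $R$. Put
\begin{gather*}
V=v-v^*,\qquad\eta=h-h^*,\qquad \cE=\fm(h;V,V)+a(\eta,\eta),\\
d=1+\|\nabla v\|+\|\nabla v^*\|,\qquad b=\big\|\,|\nabla\zeta[\eta]|\,|v^*_t|\,\big\|_{L^{4/3}}.
\end{gather*}
The quantity $\cE$ is equivalent to $|V|_H^2+\|\eta\|_2^2$. By \eqref{energy} and \eqref{zeta},
\begin{equation}\label{db}
\int_s^td^2\ls1+t-s,\qquad b\ls\min\big\{\cE^{1/2}|v_t^*|_H,\ \|\eta\|_{1/2}\|v_t^*\|_{L^4}\big\}.
\end{equation}

\begin{proposition}\label{pr:dif}
We have
\begin{equation}\label{d1}
\cE'+c\|\nabla V\|^2\le Cd^2\cE+Cb[V].
\end{equation}
For every $w\in W^{1,\infty}(\cV)$,
\begin{equation}\label{d2}
\begin{split}
\Big|\frac d{dt}\fm(h;V,w)&-\fm(h;V,w_t)+a(\eta,\tr w)\Big|\\
&\ls\big(d^{1/2}\|\nabla V\|+d^{3/2}\cE^{1/2}+b\big)\|\nabla w\|.
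\end{split}
\end{equation}
On an interval $J$ of length at most $1$, with $\Theta=\sup_J\cE+\int_J\|\nabla V\|^2$,
\begin{equation}\label{d3}
\int_J\cE\ls\int_J|V|_H^2+\sup_J\|\eta\|^{3/4}\,\Theta^{1/8}\Big(\Theta^{1/2}+\int_Jb\Big).
\end{equation}
\end{proposition}

\begin{proof}
Subtract the two equations \eqref{strip}. We use \eqref{b}, the bound $[v]+[v^*]\ls d^{1/2}$, and
\[
d[V]\ls d^{1/2}\|\nabla V\|+d^{3/2}\cE^{1/2}.
\]
The difference of the forms $\fm$, applied to $(v_t^*,w)$, is $\ls b[w]$. We obtain
\begin{multline*}
|\fm(h;V_t,w)+\fk(h;V,w)+a(\eta,\tr w)|\\
\ls d\,\cE^{1/2}\|\nabla w\|+\big(d^{1/2}\|\nabla V\|+d^{3/2}\cE^{1/2}+b\big)[w].
\end{multline*}
The time derivative of the coefficients of $\fm$ contributes $\ls\|\nabla\zeta[h_t]\|[V][w]\ls d[V][w]$, which obeys the same bound. This proves \eqref{d2}. The choice $w=V$ and Young's inequality give \eqref{d1}.

To get \eqref{d3}, take $w=\cN\eta$ in \eqref{d2} and integrate over $J$. Then use \eqref{lift}, \eqref{db}, $\|\eta_t\|\le|V|_H$ and $\|\eta\|_{1/2}\le\|\eta\|^{3/4}\|\eta\|_2^{1/4}$.
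\end{proof}

By \eqref{db} and \eqref{d1},
\begin{equation}\label{lip}
\cE'+c\|\nabla V\|^2\le C\big(d^2+|v_t^*|_H^2\big)\cE .
\end{equation}
We apply these inequalities to a solution and its translate in time by $\tau$. Then $\cE=O(\tau^2)$, so \eqref{lip} shows that $v_t\in L^2(H^1)$. Consequently $V/\tau\to v_t$ in $L^2(H^1)$, and $\eta/\tau\to h_t$ in $L^2(H^2)$ while staying bounded in $L^\infty(H^2)$. By \eqref{db}, in the limit $b/\tau$ may be replaced by $Cd[v_t]$. Put
\[
\cE_1=\fm(h;v_t,v_t)+a(h_t,h_t).
\]
We divide the integrated form of \eqref{d1} by $\tau^2$, let $\tau\to0$, and absorb $d[v_t]^2$ by Young's inequality. Gronwall's lemma gives
\begin{equation}\label{t1}
\cE_1(t)+\int_s^t\|\nabla v_t\|^2\ls\cE_1(s)\qquad\text{for almost all } s<t\le s+1 .
\end{equation}
Similarly, since $\|h_t\|\ls1$, estimate \eqref{d3} gives
\begin{equation}\label{t2}
\int_J\cE_1\ls\int_J|v_t|_H^2+\Big(\operatorname*{ess\,sup}_J\cE_1+\int_J\|\nabla v_t\|^2\Big)^{5/8}.
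\end{equation}
The constants in \eqref{t1} and \eqref{t2} depend only on $R$ and the parameters.

\subsection{Proof of Theorem~\ref{th:wp}}
Uniqueness follows from \eqref{lip}. For existence, choose $R$ large in terms of $E(U_0)$ and $\min h_0$. Apply the Galerkin method to \eqref{strip}, using increasing finite-dimensional subspaces of $\cV$ which contain $v_0$ and have dense union. The approximate height is $h^n=h_0+\int_0^t\tr v^n$.

The approximations satisfy \eqref{energy}. By interpolation, $\|h^n(t)-h_0\|_{L^\infty}\le Ct^{3/4}$ for $t\le1$, with $C$ depending on $E(U_0)$. So $h^n$ stays in $\cK_R$ on an interval $[0,T_0]$ which depends only on an upper bound for $E(U_0)$ and a lower bound for $\min h_0$.

Since $U_0\in\cD$, the norms $|v_t^n(0)|_H$ are bounded. The derivation of \eqref{t1} uses only the test function $V$, so it applies to the approximations. They are smooth in time, and we may take $s=0$. Thus $v_t^n$ is bounded in $L^\infty(H)\cap L^2(H^1)$, $v^n$ in $L^\infty(H^1)$, and $h_t^n$ in $L^\infty(H^2)$. A subsequence converges weakly in these spaces. Moreover, uniformly in time, $v^n$ converges strongly in every $L^r$ with $r<\infty$, $\nabla\zeta[h^n]$ in $L^\infty$, and $\nabla^2\zeta[h^n]$ in $L^3$. This suffices to pass to the limit in \eqref{strip}, and we obtain a strong solution on $[0,T_0]$.

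By \eqref{var}, a strong solution lies in $\cD$ for almost all $t$, with a uniform bound for the functional defining $\cD$. By weak continuity this holds for all $t$. So the construction can be restarted. By \eqref{energy}, \eqref{ent} and \eqref{geo}, the quantities $E$, $\Sigma$ and $1/\min h$ stay bounded on bounded time intervals. Hence the solution is global. \qed

\section{Main result}\label{sec:main}
We give $\cD$ the energy metric
\[
\dist(U,U^*)=\|u(x,zh)-u^*(x,zh^*)\|_{L^2(\cO_1)}+\|h-h^*\|_2+\|h_t-h_t^*\|,
\]
and measure the size of a state by
\[
\cF=\Sigma+E^{7/3}.
\]
By \eqref{geo}, $\cF$ is bounded on a set exactly when $E$ and $1/\min h$ are bounded on it. A \emph{global attractor} is a compact set $\Ac\subset\cD$ such that $S_t\Ac=\Ac$ for all $t\ge0$ and
\[
\lim_{t\to\infty}\ \sup\{\dist(S_tU,\Ac):\ U\in\cD,\ \cF(U)\le R\}=0\qquad\text{for every }R .
\]
Its fractal dimension is $\dim_f\Ac=\limsup_{r\to0}\ln n(r)/\ln(1/r)$, where $n(r)$ is the least number of sets of diameter at most $r$ which cover $\Ac$.

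\begin{theorem}\label{th:main}
Let $\nu,\rho,\alpha,L>0$, $\beta,\gamma\ge0$ and $G\in\R$ be arbitrary.
\begin{itemize}
\item[\bf(1)] There are $C,h_*>0$, depending only on these parameters, with the following property. Every strong solution satisfies $\cF(U(t))\le C\cF(U_0)$ for all $t\ge0$, and for almost all $t\ge C\cF(U_0)$
\begin{equation}\label{abs}
\begin{gathered}
\min_xh(x,t)\ge h_*,\\
\|u\|_{H^1}+\|u_t\|+\|h\|_{7/2}+\|h_t\|_2+\|h_{tt}\|\le C .
\end{gathered}
\end{equation}
\item[\bf(2)] The system $(\cD,S_t)$ has a global attractor $\Ac$, and $\dim_f\Ac<\infty$. Trajectories in $\Ac$ satisfy \eqref{abs} for almost all $t$.
\item[\bf(3)] If $G^2>40\nu^2\gamma$, then there is $k_0>0$, independent of $L$, such that
\[
\dim_f\Ac\ge\lfloor k_0L/(2\pi)\rfloor .
\]
\end{itemize}
\end{theorem}

We first bound $\cF$. We then show that this bound gives higher regularity and a quasi-stability estimate. The lower bound comes from an instability of the Poiseuille flow.

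\subsection{Dissipativity}
\begin{proposition}\label{pr:diss}
There are $C,R_0$ such that every strong solution satisfies $\cF(U(t))\le C\cF(U_0)$ for $t\ge0$, and $\cF(U(t))\le R_0$ for $t\ge C\cF(U_0)$.
\end{proposition}

\begin{proof}
We use the equivalent functional $F=\Sigma+KE^{7/3}$. Constants $K,E_*,T,\Sigma_*\ge1$ will be chosen in this order. We claim that if $E(s)\ge E_*$ or $\Sigma(s)\ge\Sigma_*$, then there is $s'>s$ with
\begin{equation}\label{step}
F(s')\le F(s)-\max\{1,(s'-s)/T\},\qquad \sup_{[s,s']}F\ls F(s).
\end{equation}

{\bf 1. Large energy.} Let $A=E(s)\ge E_*$. Let $s'$ be the first time in $(s,s+A]$ at which $E$ equals $A/2$ or $2A$. If there is no such time, let $s'=s+A$. By \eqref{energy}, $\int_s^{s'}D\ls A$. Apply \eqref{ent} with $N^3=2A$, and add a multiple of $N^4\int D$ to both sides. For large $E_*$, Proposition~\ref{pr:slope}(2) gives
\[
\Sigma(t)\le\Sigma(s)+C_1A^{7/3}-cA^{7/5}(t-s),\qquad s\le t\le s'.
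\]
Fix $K=2(C_1+1)$. If $E(s')=A/2$, then $F(s')\le F(s)-A^{7/3}$. In the other cases $s'-s\gtrsim A$, because $E'\le C_0$. Then
\[
F(s')-F(s)\le(C_1+8K)A^{7/3}-cA^{12/5}.
\]
Since $12/5>7/3$, we can fix $E_*$ so that the right side is at most $-A^{7/3}$. As $s'-s\le A$, this proves \eqref{step}.

{\bf 2. A nearly closed channel.} Let $E(s)\le E_*$ and $\Sigma(s)\ge\Sigma_*$. Put $s'=s+T$ and $J=[s,s']$. Constants $C_T$ depend on $T$ but not on $\Sigma(s)$. Let $N^3=E_*+C_0T$. By \eqref{energy} and \eqref{ent},
\[
E\le N^3\ \text{ on }J,\qquad\int_JD\le C_T,\qquad \Sigma\le\Sigma(s)+C_T\ \text{ on }J .
\]
This gives the second bound in \eqref{step}. It remains to show that $F(s')\le F(s)-1$. This is clear if $\Sigma(s')\le\Sigma(s)-KN^7-1$. Otherwise \eqref{ent} gives $\int_JP\le C_T$, and \eqref{ent-loc} yields
\begin{equation}\label{pin}
|\Sigma_\varphi(t)-\Sigma_\varphi(s)|\le C_{T,\varphi}\,\Sigma(s)^{1/2},\qquad t\in J .
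\end{equation}

Let $\delta>0$ be small, depending on $T$ only. Fix a smooth partition of unity on $\T$, with $n_\delta$ members, each supported in an interval of length $\delta$. One member $\varphi$, supported in $I$ say, has $\Sigma_\varphi(s)\ge\Sigma(s)/n_\delta$. If $\Sigma_*$ is large in terms of $T$ and $\delta$, then \eqref{pin} gives $\Sigma_\varphi\ge1$ on $J$. Hence $\min_Ih(\cdot,t)\le\delta$ for every $t\in J$. Since $|h_x|\le C_T$,
\[
h\le C_T\delta\qquad\text{on }I\times J .
\]
Thus the neck stays at one place throughout $J$.

Let $Q(x,t)=\int_s^tq(x,\tau)\,d\tau$ be the volume which has crossed the section at $x$. By \eqref{dis},
\[
\Big|\frac1\delta\int_IQ(x,t)\,dx\Big|\ls\frac1\delta\int_J\Big(\int_Ih^3\Big)^{1/2}D^{1/2}\le C_T\delta .
\]
Moreover $Q_x=h(s)-h(t)$, so the oscillation of $Q(\cdot,t)$ is at most $2L$. We choose $\delta$ so that $|Q|\le2L+1$ and $\min h\le1/2$ on $J$. The energy identity now gives
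\[
E(t)+\nu\int_s^tD=E(s)+G\int Q\le E_*+|G|L(2L+1)=:N_1^3,\qquad t\in J .
\]
The number $N_1$ does not depend on $T$. We apply \eqref{ent} a second time, now with $N=N_1$. Since $P\ge p_0$ on $J$, we obtain
\[
F(s')-F(s)\le C_2-\frac{\alpha p_0}{24\nu}\,T,
\]
where $C_2$ does not depend on $T$. We fix $T$ so that the right side is at most $-1$, and then fix $\delta$ and $\Sigma_*$. This proves the claim.

{\bf 3. Iteration.} In the remaining case $E(s)<E_*$ and $\Sigma(s)<\Sigma_*$, and we put $s'=s+1$. By \eqref{energy} and \eqref{ent}, $F\le F_1$ on $[s,s']$ for a constant $F_1$.

Define $s_0=0$ and $s_{i+1}=s_i'$. Since $F\ge0$, by \eqref{step} the remaining case occurs for infinitely many $i$, so $s_i\to\infty$. It first occurs no later than at time $TF(0)$. Before that $F(s_i)\le F(0)$, and from then on $F(s_i)\le F_1$. The second bound in \eqref{step} controls the intermediate times.
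\end{proof}

\subsection{Smoothing}
Liu \cite{Liu} proved a smoothing estimate for data in $H^1\times H^3\times H^1$. We need one which depends only on the energy and the gap.

\begin{proposition}\label{pr:smooth}
Let a strong solution satisfy $h\in\cK_R$ and $E\le R$ on $[0,1]$. Then $\cE_1(t)\le C_Rt^{-5}$ almost everywhere. For almost all $t\in[1/2,1]$,
\begin{equation}\label{reg}
\|\nabla v\|+|v_t|_H+\|h\|_{7/2}+\|h_t\|_2\le R_1,
\end{equation}
where $R_1$ depends only on $R$ and the parameters.
\end{proposition}

\begin{proof}
Put
\[
\Theta(s)=1+\operatorname*{ess\,sup}_{[s,1]}\cE_1+\int_s^1\|\nabla v_t\|^2 .
\]
This function is bounded, at first by a constant depending on the solution. Let $\Pi$ be the projection onto frequencies at most $\Lambda$, where $\Lambda\ge1$. For almost all $t$ the field
\[
w=v_t-\cN(1-\Pi)h_{tt}
\]
belongs to $\cV$. By \eqref{lift} and the trace theorem, $|w|_H\ls|v_t|_H$ and
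\[
\|\nabla w\|+\Lambda^{1/2}|v_t-w|_H+\Lambda^{-3/2}\|\tr w\|_2\ls\|\nabla v_t\| .
\]
Testing \eqref{strip} with $w$ gives
\[
|v_t|_H^2\ls\Lambda^{-1}\|\nabla v_t\|^2+(d+\Lambda^{3/2})\|\nabla v_t\|+d^{3/2}[v_t].
\]
Hence $\int_s^1|v_t|_H^2\ls\Lambda^{-1}\Theta(s)+\Lambda^{3/2}\Theta(s)^{1/2}$. We take $\Lambda=\Theta(s)^{1/5}$ and use \eqref{t2} to get $\int_s^1\cE_1\ls\Theta(s)^{4/5}$. Averaging \eqref{t1} over initial times in $(s/2,s)$, we find
\[
\Theta(s)\ls s^{-1}\Theta(s/2)^{4/5}.
\]
So the finite number $M=\sup_{0<s<1}s^5\Theta(s)$ satisfies $M\ls M^{4/5}$. Thus $M\ls1$.

On $[1/2,1]$ both $v$ and $v_t$ are now bounded in $L^2(H^1)$, so $\|\nabla v\|\ls1$. Finally, $w=\cN\xi$ in \eqref{strip} gives $|a(h,\xi)|\ls\|\xi\|_{1/2}$ for all smooth $\xi$ with mean zero. Hence $\|h\|_{7/2}\ls1$.
\end{proof}

We now fix $R$, and with it the chart, so that every state with $\cF\le R_0+1$ has $h\in\cK_R$ and $E\le R$. Let $\cB$ be the set of all $U\in\cD$ whose trajectories satisfy $\cF\le R_0$ and \eqref{reg} for almost all $t\ge0$. It is forward invariant. By Propositions~\ref{pr:diss} and~\ref{pr:smooth}, and since $\cF\ge L$,
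\begin{equation}\label{enter}
S_tU_0\in\cB\qquad\text{for }t\ge C\cF(U_0).
\end{equation}

On $\cB$ the metric $\dist$ is equivalent to
\[
\|U-U^*\|_\circ:=|v-v^*|_H+\|h-h^*\|_2 .
\]
Indeed, $u(x,zh)$ is obtained from $Bv$ by an increasing, uniformly bi-Lipschitz change of the variable $z$. This change and the matrix $B$ are Lipschitz functions of $h\in H^2$ with values in $L^\infty$, and $Bv$ is bounded in $H^1$.

The set $\cB$ is compact. To see this, take a sequence of trajectories starting in $\cB$. By \eqref{reg} and the Arzel\`a--Ascoli theorem, a subsequence converges in $\|\cdot\|_\circ$, locally uniformly on $[0,\infty)$. As in the proof of Theorem~\ref{th:wp}, the limit is a strong solution, and it obeys the same bounds.

\subsection{Quasi-stability}
The covering argument below follows the quasi-stability method \cite{CL} and the method of short trajectories \cite{MP}.

\begin{proposition}\label{pr:qs}
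Each $S_t$ is Lipschitz on $\cB$. For $U,U^*\in\cB$,
\begin{equation}\label{qs}
\|S_1U-S_1U^*\|_\circ\le\tfrac14\|U-U^*\|_\circ+C\,\mathfrak n(U,U^*),
\end{equation}
where $\mathfrak n(U,U^*)=\|\eta(0)\|+\|V\|_{L^2(0,1;H)}$. Moreover, there is $n_0$ with the following property: the image under $S_1$ of any subset of $\cB$ of $\|\cdot\|_\circ$-diameter at most $r$ is a union of at most $n_0$ sets of diameter at most $r/2$.
\end{proposition}

\begin{proof}
On $\cB$ the quantities $d$ and $|v_t^*|_H$ are bounded. So \eqref{lip} gives the Lipschitz property. With $r=\|U-U^*\|_\circ$ and $J=[0,1]$ it also gives
\[
\Theta\ls r^2,\qquad b\ls r,\qquad \cE(1)\ls\int_0^1\cE .
\]
Since $\sup_J\|\eta\|\le\mathfrak n$, estimate \eqref{d3} yields $\cE(1)\ls\mathfrak n^2+\mathfrak n^{3/4}r^{5/4}$. Young's inequality gives \eqref{qs}.

Let $\mathcal C\subset\cB$ have diameter at most $r$. By \eqref{qs}, it suffices to split $\mathcal C$, for a given $\delta>0$, into at most $n(\delta)$ sets of $\mathfrak n$-diameter $\le\delta r$, where $n(\delta)$ does not depend on $\mathcal C$ or $r$.

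Fix one trajectory $(v,h)$ starting in $\mathcal C$. Let $w_1,w_2,\dots\in\cV$ be an orthonormal basis of $H$, and let $\Pi_M$ project onto the span of the first $M$ vectors. Sets bounded in $H^1$ are precompact in $H$. Hence $|W-\Pi_MW|_H\le\delta_M\|\nabla W\|$ for $W\in\cV$, with $\delta_M\to0$. Splitting the second argument of $\fm(h;W,W)$ in this way, we get
\begin{equation}\label{ehr}
|W|_H\ls\Big(\sum_{i\le M}\fm(h;W,w_i)^2\Big)^{1/2}+\delta_M\|\nabla W\| .
\end{equation}

To each $U^*\in\mathcal C$ assign the collection
\[
r^{-1}\big(\eta(0),\ \fm(h;V,w_1),\dots,\fm(h;V,w_M)\big).
\]
By \eqref{d2}, it lies in a ball of $H^2(\T)\times H^1(0,1)^M$ whose radius depends only on $M$. This ball is precompact in $L^2(\T)\times L^2(0,1)^M$. Cover it by finitely many sets of diameter $\delta'$ in the latter space. Suppose that two elements of $\mathcal C$ have their collections in the same set. Applying \eqref{ehr} to the difference of their velocities, we find $\mathfrak n\ls(\delta'+\delta_M)r$. It remains to take $M$ large and $\delta'$ small.
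\end{proof}

\subsection{Instability of the Poiseuille flow}
Put $\sigma=G/(2\nu)$ and $\bar u(y)=\sigma y(1-y)$. The state $U_P$ with $u=(\bar u,0)$ and $h=1$ is a stationary solution. We use a long-wave expansion of the kind employed by Yih \cite{Yih} for falling films.

\begin{proposition}\label{pr:lin}
Let $G^2>40\nu^2\gamma$. There is $k_0>0$, independent of $L$, such that for $0<k\le k_0$ the problem linearized at $U_P$ has a smooth solution proportional to $e^{ikx+\lambda t}$, with nonzero height component and $\re\lambda>0$.
\end{proposition}

\begin{proof}
We perturb the height by $e^{ik(x-ct)}$ and the stream function by $\phi(y)e^{ik(x-ct)}$, where $c\in\mathbb C$. Equations \eqref{ns} and \eqref{bc} become
\begin{gather*}
\nu(\partial_y^2-k^2)^2\phi=ik\big[(\bar u-c)(\phi''-k^2\phi)-\bar u''\phi\big],\\
\phi(0)=\phi'(0)=0,\qquad\phi'(1)=\sigma,\qquad\phi(1)=c .
\end{gather*}
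Let $\hat p$ be the amplitude of the pressure. At $y=1$ the horizontal momentum equation reads $ik\hat p=\nu(\phi'''-k^2\sigma)$, and the linearized load on the beam is $\hat p+i\nu k\sigma$. So \eqref{beam} becomes
\[
\nu\phi'''(1)=2\nu k^2\sigma+ik(\gamma+\beta k^2+\alpha k^4-\rho k^2c^2).
\]

Set aside the condition $\phi(1)=c$. At $k=0$ the remaining problem has the unique solution $\phi_0=\sigma y^2/2$. So for $(k,c)$ near $(0,\sigma/2)$ it has a unique solution, analytic in $(k,c)$. The implicit function theorem solves $\phi(1)=c$ and gives
\[
\phi=\phi_0+k\phi_1+O(k^2),\qquad c=\sigma/2+k\phi_1(1)+O(k^2).
\]
Integrating the equation for $\phi_1$ once, we find
\[
\nu\phi_1'''=i\big[\gamma-\tfrac12\sigma^2y(1-y)\big],\qquad\phi_1(0)=\phi_1'(0)=\phi_1'(1)=0 .
\]
Therefore
\[
\phi_1(1)=-\frac12\int_0^1y(1-y)\phi_1'''\,dy=\frac{i(\sigma^2-10\gamma)}{120\nu}.
\]
For $\lambda=-ikc$ we obtain $\re\lambda=k^2(\sigma^2-10\gamma)/(120\nu)+O(k^3)$. This is positive for small $k>0$.
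\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}
Statement (1) follows from Proposition~\ref{pr:diss}, \eqref{geo} and \eqref{enter}.

The semigroup is continuous on the compact forward invariant set $\cB$. So $\Ac=\bigcap_{t\ge0}S_t\cB$ is compact, invariant and attracts $\cB$ (see, e.g., \cite{Te}). By \eqref{enter} it is a global attractor. We iterate Proposition~\ref{pr:qs} and use $S_1\Ac=\Ac$. Then $\Ac$ is covered by $n_0^i$ sets of diameter $\ls2^{-i}$ for every $i$. Hence $\dim_f\Ac\le\log_2n_0$, and (2) is proved.

To prove (3), we use approximate solutions of high order, an idea due to Grenier \cite{Gr}. Let $n=\lfloor k_0L/(2\pi)\rfloor\ge1$ and $k_i=2\pi i/L$ for $1\le i\le n$. Pull the modes of Proposition~\ref{pr:lin} back to the strip. We obtain solutions $e^{\lambda_it}\Phi_i$ of the linearization of \eqref{strip} at $U_P$. Fix $0<\lambda_*<\min_i\re\lambda_i$.

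\emph{The inhomogeneous linear problem.} For $\re\lambda>0$ substitute the pair $e^{\lambda t}(W,\lambda^{-1}\tr W)$ into the linearization. This defines a holomorphic family of operators $\cT(\lambda):\cV\to\cV'$ on the complexified spaces. Its principal part
\[
\lambda\,\fm(1;W,w)+\fk(1;W,w)+\lambda^{-1}a(\tr W,\tr w)
\]
is coercive on $\cV$. Since $U_P$ is smooth, the other terms are bounded by
\[
C\|\nabla W\|[w]+C|\lambda|^{-1}\|\tr W\|_{3/2}\|\nabla w\| .
\]
They define a compact operator, and for large real $\lambda$ they do not destroy coercivity. By the analytic Fredholm theorem, $\cT^{-1}$ is meromorphic in $\re\lambda>0$. Consider a right side $t^me^{\lambda t}\Psi$ with $\Psi\in\cV'$ and $\re\lambda>0$. Take the residue at $z=\lambda$ of
\[
m!\,(z-\lambda)^{-m-1}e^{zt}\big(\cT(z)^{-1}\Psi,\ z^{-1}\tr\cT(z)^{-1}\Psi\big).
\]
It solves the linearized problem with this right side, and equals $e^{\lambda t}$ times a polynomial in $t$.

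\emph{Approximate solutions.} For $\mathbf a\in\mathbb C^n$ put $U^{(1)}(t)=\re\sum_i\mathbf a_ie^{\lambda_it}\Phi_i$. Expand \eqref{strip} by Taylor's formula at $U_P$, and solve successively for terms $U^{(m)}$ homogeneous of degree $m$ in $(\mathbf a,\bar{\mathbf a})$. Each exponent in $U^{(m)}$ is a sum of $m$ of the numbers $\lambda_i,\bar\lambda_i$. So for $t\le0$, the term $U^{(m)}$ and its time derivative are $O\big((|\mathbf a|e^{\lambda_*t})^m\big)$ in $\cV\times H^2$. For small $\mathbf a$ the sum
\[
U^*=U_P+U^{(1)}+\dots+U^{(M)}
\]
satisfies $h^*_t=\tr v^*$ exactly. It satisfies the first equation in \eqref{strip} up to an error bounded by $\varrho(t)\|\nabla w\|$, where $\varrho(t)=C_M(|\mathbf a|e^{\lambda_*t})^{M+1}$.

\emph{Points of the attractor.} Smooth states belong to $\cD$ and are dense in the norm $\|\cdot\|_\circ$. So for any $T>0$ we can start a strong solution $U$ at time $-T$ as close to $U^*(-T)$ as we wish. As long as $U$ stays in a fixed small neighborhood of $U_P$, the proof of \eqref{lip} gives
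\[
\cE'\le Cd^2\cE+C\varrho^2,\qquad \int_s^td^2\le C(1+t-s).
\]
Here $C$ does not depend on $M$, provided $|\mathbf a|$ is small in terms of $M$. The Gronwall factor is therefore at most $Ce^{C_3(t-s)}$, with $C_3$ independent of $M$. Fix $M\ge1$ with $2(M+1)\lambda_*>C_3$, and take the initial error small enough in terms of $T$ and $\mathbf a$. For small $\mathbf a\ne0$, a continuity argument gives
\[
\|U(t)-U^*(t)\|_\circ\ls|\mathbf a|^{M+1}\qquad\text{on }[-T,0],
\]
uniformly in $T$. Since $\cF(U(-T))$ is bounded, $U(0)$ lies in $\cB$ for large $T$ and approaches $\Ac$ as $T\to\infty$. Hence $\Ac$ has a point within distance $C|\mathbf a|^2$ of $U_P+\re\sum_i\mathbf a_i\Phi_i$.

The map $\mathbf a\mapsto\re\sum_i\mathbf a_i\Phi_i$ is real linear and injective, as its height component shows. Take a grid of mesh $C'r^2$ in the ball $|\mathbf a|\le r$ of $\R^{2n}$, with $C'$ large. For all small $r$ it yields at least $cr^{-2n}$ points of $\Ac$ at mutual distances greater than $r^2$. Thus $\dim_f\Ac\ge n$, and Theorem~\ref{th:main} is proved. \qed

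\begin{remark}
The estimates in Propositions~\ref{pr:diss} and~\ref{pr:smooth} depend on the data only through $\cF$. Hence any finite-energy solution obtained as a limit of strong solutions with bounded $\cF(U_0)$ is strong for $t>0$ and is attracted to $\Ac$. We do not discuss uniqueness in this larger class. The proof of dissipativity uses that $G$ is constant and that the fluid is two-dimensional. It does not cover pulsating forces or the three-dimensional problem.
\end{remark}

\end{document}
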